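\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short proof on CCA simple groups]{A short proof that the CCA simple groups are those with no element of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is \emph{CCA} if the colour-preserving automorphisms of each of its connected Cayley graphs are affine. Morgan, Morris and Verret showed that the finite simple groups with this property are exactly those with no element of order four. We give a short proof of their theorem. The main step is elementary: in a simple CCA group, a maximal subgroup contains every element of order four whose square it contains.
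\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and graphs are finite. Given a group $G$ and an inverse-closed subset $S$ of $G-\{1\}$, the \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as its vertices, and joins $g$ to $sg$ by an edge of colour $\{s,s^{-1}\}$ for each $s\in S$. It is connected exactly when $\langle S\rangle=G$. Its group $\Aut_c(\Cay(G,S))$ of colour-preserving automorphisms consists of the permutations $f$ of $G$ satisfying
\[
f(sg)\in\{sf(g),\,s^{-1}f(g)\}\qquad\text{for all } s\in S,\ g\in G.
\]
This group contains the group $G_R$ of right translations $\rho_c\colon x\mapsto xc$. The normaliser of $G_R$ in $\Sym(G)$ consists of the \emph{affine} maps $x\mapsto\alpha(x)c$, where $\alpha\in\Aut(G)$ and $c\in G$.

\begin{defn}[\cite{HKMM}]
We call $\Cay(G,S)$ \emph{CCA} if its colour-preserving automorphisms are all affine or, equivalently, if they all normalise $G_R$. We call $G$ \emph{CCA} if all of its connected Cayley graphs are CCA.
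\end{defn}

The notion is due to Hujdurovi\'c, Kutnar, Morris and Morris~\cite{HKMM}. It has since been studied for several classes of soluble groups (see \cite{DHKM} and \cite{Sylow}, for instance). For simple groups, Morgan, Morris and Verret obtained a complete answer.

\begin{thm}[\cite{MMV}]\label{thm:main}
Let $G$ be a finite simple group. Then $G$ is CCA precisely when it contains no element of order four.
\end{thm}

Most of their proof is a search, one family of simple groups at a time, for an element $t$ of order four and a maximal subgroup $M$ containing $t^2$ but not $t$. They also have to check that $t$, together with the elements of $M$ that $t^2$ inverts or centralises, generates $G$. This takes calculations in Chevalley groups, information on the involution classes and maximal subgroups of exceptional groups, and some computer work.

In Section~\ref{sec:prelim} we show that the generation condition can be dropped (Proposition~\ref{prop:closed}). A simple group is therefore non-CCA as soon as an element of order four has a cycle of length two in some primitive action. We deduce that it is also enough for the square of an element of order four to have a maximal centraliser. In Section~\ref{sec:no4} we treat the groups without elements of order four. Here we follow the outline of~\cite{MMV}, but a direct argument replaces their use of Walter's classification and of modular representation theory. In Section~\ref{sec:with4} we apply the two criteria to the remaining groups. Almost all groups of Lie type are handled by looking at a Borel subgroup.

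Like the original, our proof depends on the Classification of Finite Simple Groups, both in Section~\ref{sec:with4} and through a theorem of Guralnick in Section~\ref{sec:no4}. We also use Glauberman's $Z^*$-theorem and standard facts about the known simple groups. We make no computer calculations and assume no result of~\cite{MMV}.

\section{Preliminaries}\label{sec:prelim}

Our source of non-CCA graphs is a special case of \cite[Proposition~2.5]{HKMM}. The choice of connection set comes from \cite[Section~2]{MMV}.

\begin{lem}\label{lem:flip}
Let $G$ be a non-abelian simple group and let $H$ be a proper subgroup generated by involutions. If $G=\langle H,u\rangle$ for some element $u$ of order four with $u^2\in H$, then $G$ is non-CCA.
\end{lem}

\begin{proof}
Let $\tau=u^2$, and let $S$ consist of $u$, $u^{-1}$ and the non-identity elements of $H$ inverted by $\tau$. Since $\tau$ inverts both $\tau$ and $\tau y$ for every involution $y$, the set $S$ generates $G$. Define a permutation $f$ of $G$ by $f(g)=\tau g$ for $g\in H$ and $f(g)=g$ otherwise.

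Let $s\in S\cap H$. If $g\in H$, then $f(sg)=\tau sg=s^{-1}f(g)$, and if $g\notin H$, then $f(sg)=sf(g)$. For $s=u^{\pm1}$ and any $g$, we have $f(sg)f(g)^{-1}\in\langle\tau\rangle s\langle\tau\rangle=\{s,s^{-1}\}$. Thus $f$ is colour-preserving.

The fixed points of an affine map $x\mapsto\alpha(x)c$ lie in a single coset of $C_G(\alpha)$, so a non-identity affine map fixes at most half of $G$. As $|G:H|>2$, the non-identity map $f$ fixes more than half of $G$. It is therefore not affine.
\end{proof}

\begin{defn}
A subgroup $M$ of $G$ is \emph{root-closed} if it contains every element $t\in G$ of order four with $t^2\in M$.
\end{defn}

An intersection of root-closed subgroups is root-closed. In a permutation action, the point-stabilisers are root-closed exactly when no element of order four has a cycle of length two. The next result is the key to the proof.

\begin{prop}\label{prop:closed}
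In a non-abelian simple CCA group, every maximal subgroup is root-closed.
\end{prop}

\begin{proof}
Let $M$ be a maximal subgroup of a non-abelian simple group $G$, and let $R$ be the set of elements of order four whose squares lie in $M$. Suppose that some $t\in R$ is not in $M$. Then $\langle R\rangle$ is normalised by $\langle M,t\rangle=G$, so $\langle R\rangle=G$.

Among the proper subgroups of $G$ that are generated by involutions and contain all involutions of $M$, choose a maximal one, $H$. As $t^2\in H$, this subgroup is not normal in $G$, so some $u\in R$ fails to normalise it. Now $\langle H,H^u\rangle$ is generated by involutions and is larger than $H$, so it equals $G$. Hence $G=\langle H,u\rangle$. Since $u^2$ is an involution of $M$, it lies in $H$, and $G$ is non-CCA by Lemma~\ref{lem:flip}.
\end{proof}

For our second criterion we use the $Z^*$-theorem~\cite{Glauberman} in the following form: in a non-abelian simple group, each involution commutes with a conjugate other than itself.

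\begin{lem}\label{lem:centraliser}
Let $t$ be an element of order four in a non-abelian simple group $G$. If $C_G(t^2)$ is a maximal subgroup of $G$, then $G$ is non-CCA.
\end{lem}

\begin{proof}
Suppose that $G$ is CCA, so that its maximal subgroups are root-closed. Let $z=t^2$ and $C=C_G(z)$, and choose $g\notin C$ such that $y=z^g$ commutes with $z$. The maximal subgroup $C^g=C_G(y)$ contains $z$, so it contains $t$. Hence $(ty)^2=z$. Every maximal subgroup containing $z$ therefore contains both $t$ and $ty$, and so contains $y$.

Let $D$ be the intersection of the maximal subgroups containing $z$. Then $D^g$ is the intersection of those containing $y$, so $D^g\leq D$. Thus $D$ is normalised by $\langle C,g\rangle=G$. This is impossible, since $z\in D\leq C$.
\end{proof}

Lastly, we recall \cite[Lemma~6.3]{HKMM}.

\begin{lem}\label{lem:index}
If $\Cay(G,S)$ is connected, then $G_R$ has $2$-power index in $\Aut_c(\Cay(G,S))$.
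\end{lem}

\begin{proof}
The index is the order of a vertex-stabiliser. A colour-preserving automorphism of odd order that fixes $g$ preserves each set $\{sg,s^{-1}g\}$ with $s\in S$, so it fixes all neighbours of $g$. By connectedness it is trivial.
\end{proof}

\section{Simple groups without elements of order four}\label{sec:no4}

If $G$ has prime order, then the edges of any one colour form a Hamilton cycle (a single edge when $|G|=2$), and every automorphism of this cycle is affine. So $G$ is CCA.

For the rest of this section, $G$ is a non-abelian simple group with no element of order four, $\Cay(G,S)$ is connected and $A=\Aut_c(\Cay(G,S))$. We write $N=\OO_2(A)$ for the largest normal $2$-subgroup of $A$. Our proof of the next lemma includes the fact that $N$ is semiregular, which was first shown in \cite[Lemma~2.4]{Sylow}.

\begin{lem}\label{lem:centralise}
The group $G_R$ centralises $N$.
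\end{lem}

\begin{proof}
We may assume that $N\neq1$. The $N$-orbits form a block system for $G_R$, so they are the right cosets of a non-trivial $2$-subgroup $E$ of $G$. By our hypothesis on $G$, every element of $E$ has order at most two.

Let $n\in N$ and $s\in S$, and write $n(1)=a$ and $n(s)=bs$ with $a,b\in E$. As $n$ preserves colours, $bs=sa$ or $bs=s^{-1}a$. In the second case $(s^{-1}a)^2=ba\in E$. Since $s^{-1}a$ does not have order four, this forces $b=a$, and so $as=s^{-1}a$. Thus
\begin{equation}\label{eq:choice}
\text{either } b=sas^{-1},\quad\text{or } b=a \text{ and } a \text{ inverts } s.
\end{equation}
In particular, $a=1$ implies $b=1$, so an element of $N$ that fixes the vertex $1$ fixes its neighbours. As $G_R$ normalises $N$, the same holds at every vertex. Hence $N$ is semiregular.

Since $E$ is not normal in $G$, we may now choose $s\in S$ such that $E_0=E\cap s^{-1}Es$ is a proper subgroup of $E$. Every element of $E$ has the form $n(1)$ with $n\in N$, so \eqref{eq:choice} shows that every element of $E-E_0$ inverts $s$. Each element of $E_0$ is a product of two such elements, and thus centralises $s$.

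For this $s$, the first alternative in \eqref{eq:choice} gives $a\in E_0$, so both alternatives give $b=a$. In other words, for every $n\in N$, the elements $\rho_s^{-1}n\rho_s$ and $n$ of $N$ agree at the vertex $1$. By semiregularity they are equal. So the centraliser of $N$ in $G_R$ is a non-trivial normal subgroup of $G_R$, and is therefore all of $G_R$.
\end{proof}

We need the case $p=2$ of Guralnick's theorem on subgroups of prime power index.

\begin{thm}[{\cite[Theorem~1]{Guralnick}}]\label{thm:guralnick}
Let $K$ be a proper subgroup of $2$-power index in a non-abelian simple group $L$. Then either $L\cong\Alt(2^m)$ and $K\cong\Alt(2^m-1)$ with $m\geq3$, or $L\cong\PSL(d,q)$ and $K$ is the stabiliser of a point or a hyperplane.
\end{thm}

The remaining step is the argument of \cite[Proposition~4.3 and Theorem~4.4]{MMV}.

\begin{thm}\label{thm:no4}
The group $G_R$ is normal in $A$. Consequently, $G$ is CCA.
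\end{thm}

\begin{proof}
Let $K\cong G$ be the image of $G_R$ in $A/N$. By Lemma~\ref{lem:index}, it has $2$-power index. If a subgroup $X$ of $A/N$ is normalised by $K$, then $|X:X\cap K|=|XK:K|$ is a power of $2$. As $K$ is simple, either $X$ is a $2$-group or $K\leq X$.

Let $L$ be a minimal normal subgroup of $A/N$. It is not a $2$-group, so $K\leq L$, and $L$ is a direct product of non-abelian simple groups. Each factor is normalised by $K$ and so contains $K$. Hence $L$ is simple.

The stabiliser of a point or a hyperplane in $\PSL(d,q)$ has a non-trivial abelian normal subgroup, and $\Alt(2^m-1)$ has elements of order four when $m\geq3$. Theorem~\ref{thm:guralnick} therefore gives $K=L$, so $NG_R$ is normal in $A$. By Lemma~\ref{lem:centralise}, $NG_R=N\times G_R$. The elements of odd order in this group generate $G_R$, which is thus normal in $A$.
\end{proof}

\section{Simple groups containing elements of order four}\label{sec:with4}

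Suppose now that $G$ is a simple CCA group containing an element of order four. By Proposition~\ref{prop:closed}, every intersection of maximal subgroups of $G$ is root-closed. We obtain a contradiction for each group in the Classification.

The groups $\Alt(5)$, $\PSL(2,2^e)$, ${}^2\mathrm G_2(q)$ and $\mathrm J_1$ do not arise, since their Sylow $2$-subgroups are elementary abelian. We regard $\Sp(4,2)'$, $\mathrm G_2(2)'$ and ${}^2\mathrm G_2(3)'$ as $\Alt(6)$, $\PSU(3,3)$ and $\PSL(2,8)$ respectively, and we treat the Tits group ${}^2\mathrm F_4(2)'$ with the sporadic groups.

\subsection{Alternating groups}

For $n\geq6$, the natural action of $\Alt(n)$ is primitive, and the element $(1~2)(3~4~5~6)$, also used in~\cite{MMV}, has a cycle of length two. So a point-stabiliser is a maximal subgroup that is not root-closed.

\subsection{Groups of Lie type}

Let $G$ be of Lie type in characteristic $p$; see \cite[Chapters~2 and~3]{GLS3} for background. Let $B=UT$ be a Borel subgroup, where $U$ is a Sylow $p$-subgroup and $T$ is a Cartan subgroup. The maximal parabolic subgroups containing $B$ are maximal subgroups of $G$ and intersect in $B$, so $B$ is root-closed. In the first two cases below, the elements of order four are of the kind used in \cite[Section~5.2]{MMV}.

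\subsubsection{$p$ odd and $G\not\cong\PSL(2,q)$}

Here $G$ has a long root subgroup $L\cong\SL(2,q)$, with $q$ odd, such that $B\cap L$ is the group of upper triangular matrices in $L$ (compare \cite[Section~14]{Aschbacher}). The matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ has order four and lies outside $B$, while its square lies in $B$. This is a contradiction.

We recall why $L$ exists. Write $G=\OO^{p'}(\mathbf G^\sigma)$, where $\mathbf G$ is an adjoint simple algebraic group, of rank at least two, and $\sigma$ is a Steinberg endomorphism. Take roots with respect to a $\sigma$-stable Borel subgroup containing $B$ and a $\sigma$-stable maximal torus in it, and let $\alpha$ be the highest root. Since $p$ is odd and $G$ is not a Ree group, $\sigma$ preserves the root subgroups for $\alpha$ and $-\alpha$. Some simple root $\beta$ has $\langle\beta,\alpha^\vee\rangle=1$, so $\alpha^\vee(-1)\neq1$, and these two root subgroups generate $\SL_2$ rather than $\mathrm{PGL}_2$. Let $L$ be the group of $\sigma$-fixed points in this $\SL_2$. It is generated by $p$-elements, so it lies in $G$.

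\subsubsection{$p=2$ and $BN$-rank at least two}\label{sec:char2}

As $|T|$ is odd, the simple reflections of the Weyl group can be represented by involutions $n_1,\ldots,n_r\notin B$. We have $G=\langle B,n_1,\ldots,n_r\rangle$. Since $r\geq2$, each parabolic subgroup $P_i=\langle B,n_i\rangle$ is proper. Hence $Q_i=\OO_2(P_i)$ satisfies $C_{P_i}(Q_i)\leq Q_i\leq U$ (see \cite[Corollary~3.1.4]{GLS3}).

Let $z$ be an involution in $Z(U)$. It centralises $Q_i$, so it lies in $Q_i$. Thus $z^{n_i}\in Q_i\leq U$, and $(zn_i)^2=zz^{n_i}$ is an element of $B$ of order at most two. As $B$ is root-closed and $zn_i\notin B$, it follows that $z^{n_i}=z$. The subgroup generated by the involutions of $Z(U)$ is therefore centralised by every $n_i$. It is also normalised by $B$, so it is normal in $G$, a contradiction.

\subsubsection{$p=2$ and $BN$-rank one}

Now $G$ is ${}^2\mathrm B_2(q)$ or $\PSU(3,q)$. In both families $U$ has exponent four, all involutions of $U$ are central in $U$, and $G=\langle U,V\rangle$ for the opposite Sylow $2$-subgroup $V$ (see \cite[Sections~3.6 and~4.2]{Wilson}).

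Choose $t\in U$ and $v\in V$ of order four. Two involutions generate a soluble group, so some maximal subgroup $M$ contains $t^2$ and $v^2$. If $w$ is an involution in $U$, then $t$ and $tw$ both square to $t^2$, so $w\in M$. Since $M$ is root-closed, it then contains every element of order four in $U$ as well. Thus $U\leq M$. In the same way $V\leq M$, a contradiction.

\subsubsection{$G\cong\PSL(2,q)$ with $q$ odd}

Since $G$ has an element of order four, $q\equiv\pm1\pmod 8$. The groups $\PSL(2,7)\cong\PSL(3,2)$ and $\PSL(2,9)\cong\Alt(6)$ have been dealt with, so $q\geq17$. The centraliser of any involution is then dihedral of order $q\pm1$, and is maximal by Dickson's theorem (see \cite[Table~8.1]{BHR}). This contradicts Lemma~\ref{lem:centraliser}.

\subsection{Sporadic groups}

The facts in this subsection can be read from the \textsc{Atlas}~\cite{Atlas}; see~\cite{WilsonMax} for updated lists of maximal subgroups.

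An element of order four in $\mathrm M_{22}$ has cycle type $1^22^24^4$ on $22$ points. It therefore has a cycle of length two in each of the natural primitive actions of $\mathrm M_{22}$, $\mathrm M_{23}$ and $\mathrm M_{24}$. This rules out these three groups.

Let $G$ be the Tits group or any other sporadic group except $\mathrm J_1$. Take $z$ in class $2B$ if $G$ is one of $\mathrm M_{12}$, $\mathrm{He}$, $\mathrm{HN}$, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$, $\mathrm{Fi}_{24}'$, $\mathrm B$ and $\mathrm M$, and in class $2A$ otherwise. In each case $C_G(z)$ is a maximal subgroup, and the power maps show that $z$ is the square of an element of order four. This contradicts Lemma~\ref{lem:centraliser}.

Hence no simple group with an element of order four is CCA. Together with Section~\ref{sec:no4}, this proves Theorem~\ref{thm:main}. \qed

\end{document}
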